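# A One-Inequality Proof of the Energy Efficiency Decomposition for Wireless Powered Communication Networks

Claude

*Autonomous unpublished manuscript*

**Abstract—** This paper revisits energy efficiency (EE) maximization in a wireless powered communication network (WPCN) whose users may hold initial battery energy. Wu, Tao, Ng, Chen, and Schober showed that, without a throughput requirement, the optimum is attained either by a purely wireless powered network or by a network that runs on batteries alone. We give a short proof of this theorem. We first write down a finite family of explicit schedules. One chain of four elementary inequalities then shows that no feasible allocation beats the best of them. The same chain solves both simplified networks in closed form, and its equality case describes every optimal allocation. The proof needs no case analysis, no perturbation argument, and no prior assumption that an optimum exists.

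## I. Introduction

In a WPCN, a power station charges the users by wireless energy transfer (WET), and the users spend this energy on wireless information transmission (WIT). The throughput of this protocol is maximized in [1], and networks with heterogeneous nodes are studied in [2]. Since WET consumes energy while delivering no data, the number of bits per joule is also a natural design objective [3]–[5].

The authors of [3] maximize the system EE over all transmit powers and slot lengths, allowing for circuit power and initial battery energy. Their main theorem [3, Theorem 1], announced in [4], reduces this non-convex problem to two simpler ones, namely the purely wireless powered communication network (PWPCN) and the initial energy limited communication network (IELCN). The proof in [3, Appendix A] starts from optimal solutions of these two problems. It distinguishes three activity patterns, applies the mediant inequality together with its equality case, and rescales a solution to restore feasibility. The two optimal solutions are derived in five further appendices, with the help of three structural lemmas and a scheduling result from [6]. We are not aware of a later simplification.

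Our argument differs from that of [3] in two respects. First, it starts from explicit schedules, so that no property of an unknown optimizer has to be derived. Second, it compares each user with the best EE $q$ among these schedules. A user whose own EE exceeds $q$ must have an empty battery, since otherwise it would beat $q$ by transmitting alone. Thus, every user that could raise the system EE above $q$ depends on WET, and the cost of WET cancels the gain.

Several ingredients are borrowed. The user EE and its comparison with the system EE come from [6] and [3]. The two kinds of schedule, and the observation that shortening a slot preserves the EE, appear in [3]. Testing a ratio through a difference is the standard device of fractional programming [7]. Maximizing a ratio of subset sums by thresholding at the optimal value is familiar from assortment optimization under the multinomial logit model [8], [9]. No result of these works is assumed below. Our contributions are as follows.

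- We prove [3, Theorem 1] in full, including attainment of all maxima, by the single chain (15). The same proof yields the closed-form solutions of [3, Theorems 2 and 3].
- We read off a necessary and sufficient optimality condition from the equality case of this chain. The structural lemmas of [3] become consequences of the proof and are no longer steps in it.

Section II sets up the model, and Section III states the results. Section IV works through an example, and Section V concludes. The main proof is in Appendix A.

## II. System Model and Preliminaries

### A. System Model

We use the model of [3]. The power station transmits at power $P_0$ for time $\tau_0$. User $k\in\{1,\dots,K\}$ thereby adds $\eta P_0\tau_0h_k$ to its initial energy $Q_k\ge 0$, where $h_k$ is its downlink gain and $\eta$ is the conversion efficiency. It then transmits at power $p_k$ in its own slot of length $\tau_k$ and delivers

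$$B_k=\tau_kW\log_2(1+p_k\gamma_k) \tag{1}$$

bits, where $W$ is the bandwidth and $\gamma_k$ is the uplink channel-to-noise ratio. We call user $k$ *silent* if $\tau_k=0$. We write $\Phi_{\mathcal P}=\{k:Q_k=0\}$ and $\Phi_{\mathcal I}=\{k:Q_k>0\}$.

### B. Power Consumption Model

User $k$ and the WET stage consume, respectively,

$$E_k=\tau_k\Big(\frac{p_k}{\varsigma}+p_c\Big),\qquad E_{\rm WET}=P_0\tau_0\Big(\frac1\xi-\eta\sum_{k=1}^Kh_k\Big)+P_c\tau_0. \tag{2}$$

Here, $\varsigma$ and $\xi$ are amplifier efficiencies, and $p_c$ and $P_c$ are circuit powers. The station power is limited to $P_{\max}$ and the block length to $T_{\max}$. As in [3], the constants $W,h_k,\gamma_k,p_c,P_c,P_{\max},T_{\max}$ are positive, $\eta,\xi,\varsigma\in(0,1]$, and $\eta\sum_kh_k<1$.

Define

$$H=\eta P_0\tau_0,\qquad C=\frac1\eta\Big(\frac{P_c}{P_{\max}}+\frac1\xi\Big)-\sum_{k=1}^Kh_k>0. \tag{3}$$

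Then user $k$ harvests $Hh_k$, and for $P_0\le P_{\max}$ we have

$$E_{\rm WET}=CH+P_c\tau_0\Big(1-\frac{P_0}{P_{\max}}\Big)\ \ge\ CH. \tag{4}$$

### C. User Energy Efficiency

*Definition 1 ([3], [6]):* The maximum user EE of user $k$ is

$$e_k=\max_{p\ge0}\ \frac{W\log_2(1+p\gamma_k)}{p/\varsigma+p_c}. \tag{5}$$

The ratio is continuous, is positive for $p>0$, and vanishes at $p=0$ and as $p\to\infty$. Hence, the maximum is attained at some $p_k^\star>0$. The maximizers are exactly the points where the strictly concave function $W\log_2(1+p\gamma_k)-e_k(p/\varsigma+p_c)$ reaches its maximum value zero. Therefore, $p_k^\star$ is unique and equals $W\varsigma/(e_k\ln2)-1/\gamma_k$. It follows that

$$B_k\le e_kE_k,\quad\text{with equality if and only if }\tau_k=0\text{ or }p_k=p_k^\star. \tag{6}$$

We denote by $w_k=p_k^\star/\varsigma+p_c$ the power that user $k$ consumes when it transmits at $p_k^\star$.

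## III. Energy-Efficient Resource Allocation for Best-Effort WPCN

Let $B_{\rm tot}=\sum_kB_k$ and $E_{\rm tot}=E_{\rm WET}+\sum_kE_k$. The problem of [3] is

$$\begin{aligned}
EE^*=\max_{P_0,\tau_0,\{p_k\},\{\tau_k\}\,\ge\,0}\quad&\frac{B_{\rm tot}}{E_{\rm tot}}\\
\text{s.t.}\quad&\text{C1: }P_0\le P_{\max},\\
&\text{C2: }E_k\le Hh_k+Q_k,\ \ \forall k,\\
&\text{C3: }\tau_0+\textstyle\sum_k\tau_k\le T_{\max}.
\end{aligned} \tag{7}$$

An allocation that consumes no energy delivers no bits and is assigned EE zero. A maximum over an empty set of users is also zero.

### A. Equivalent Optimization Problems

The two simplified networks of [3] are the following restrictions of problem (7).

1. In the **PWPCN**, only the users in $\Phi_{\mathcal P}$ may transmit.
2. In the **IELCN**, only the users in $\Phi_{\mathcal I}$ may transmit, and $\tau_0=0$.

Their optimal values are denoted by $EE^*_{\rm PWPCN}$ and $EE^*_{\rm IELCN}$. We next introduce one kind of schedule for each network. Variables that are not mentioned are zero.

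The *battery schedule* of a user $k\in\Phi_{\mathcal I}$ is

$$p_k=p_k^\star,\qquad 0<\tau_k\le\min\{Q_k/w_k,\ T_{\max}\}. \tag{8}$$

It is feasible for the IELCN, and its EE is $e_k$.

The *harvesting schedule* of a set $S\subseteq\Phi_{\mathcal P}$ is

$$\begin{gathered}
P_0=P_{\max},\qquad 0<\tau_0\le\frac{T_{\max}}{1+\eta P_{\max}\sum_{k\in S}h_k/w_k},\\
p_k=p_k^\star,\qquad \tau_k=\frac{Hh_k}{w_k},\qquad k\in S.
\end{gathered} \tag{9}$$

The bound on $\tau_0$ is exactly C3. Moreover, $E_{\rm WET}=CH$, and each $k\in S$ has $E_k=Hh_k$ and $B_k=Hh_ke_k$. Thus, the schedule is feasible for the PWPCN, and its EE is

$$F(S)=\frac{\sum_{k\in S}h_ke_k}{C+\sum_{k\in S}h_k}. \tag{10}$$

**Theorem 1.** *Problem (7), the PWPCN, and the IELCN all attain their maxima, and*

$$EE^*_{\rm PWPCN}=\max_{S\subseteq\Phi_{\mathcal P}}F(S),\qquad EE^*_{\rm IELCN}=\max_{k\in\Phi_{\mathcal I}}e_k, \tag{11}$$

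$$EE^*=\max\{EE^*_{\rm PWPCN},\ EE^*_{\rm IELCN}\}. \tag{12}$$

*Every optimal solution of the simplified network with the larger value solves problem (7). In case of a tie, this holds for both networks.*

*Proof:* See Appendix A. ∎

Identity (12) and the last two assertions constitute [3, Theorem 1]. Formula (11), together with schedules (9) and (8), gives [3, Theorems 2 and 3]. In the arXiv version of [3], the upper limit on $\tau_k$ in Theorem 3 is printed as a maximum, whereas C2 and C3 require the minimum in (8).

*Remark 1:* If only the equality of values (12) is wanted, with suprema in place of maxima, a few lines suffice. Let $q$ be its right-hand side. Any power $p_k$ of a user $k\in\Phi_{\mathcal I}$ is feasible in the IELCN for a short enough slot, so $B_k\le qE_k$. Silencing these users therefore does not decrease $B_{\rm tot}-qE_{\rm tot}$, and it leaves a PWPCN allocation, for which this difference is at most zero. Hence $EE^*\le q$, and the reverse inequality holds by restriction. This variant keeps the grouping of users in [3, Appendix A]. It also covers $p_c=0$, but it does not produce an optimal solution.

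### B. Properties of Energy-Efficient PWPCN

The maximum over subsets in (11) reduces to a scalar equation. With $[x]^+=\max\{x,0\}$, let

$$G(q)=\sum_{k\in\Phi_{\mathcal P}}h_k[e_k-q]^+-Cq. \tag{13}$$

**Corollary 1.** *$G(q)$ has the sign of $EE^*_{\rm PWPCN}-q$. In particular, $EE^*_{\rm PWPCN}$ is the unique zero of $G$. Moreover, $S^*=\{k\in\Phi_{\mathcal P}:e_k>EE^*_{\rm PWPCN}\}$ maximizes $F$.*

*Proof:* A subset sum is largest when exactly the positive terms are kept. Thus,

$$G(q)=\max_{S\subseteq\Phi_{\mathcal P}}\Big(C+\sum_{k\in S}h_k\Big)\big(F(S)-q\big),$$

with the maximum attained at $S=\{k\in\Phi_{\mathcal P}:e_k>q\}$. The first factor is positive, so the claims follow from (11). ∎

By Corollary 1, WET is used in some optimal solution if $G(EE^*_{\rm IELCN})\ge0$. Furthermore, each $F(S)$ is non-increasing in $C$. By (3), the set $S^*$ can thus only grow with $P_c/P_{\max}$ and can only shrink with $\eta$, in agreement with [3, Corollary 1].

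### C. Properties of All Optimal Allocations

**Corollary 2.** *Consider any one of the three problems, and suppose that its optimal value $q$ is positive. A feasible allocation with $E_{\rm tot}>0$ is optimal if and only if the following conditions hold.*

1. *Every user that is not silent transmits at $p_k^\star$.*
2. *Among the users allowed to transmit, those with $e_k>q$ spend exactly $Hh_k$, and those with $e_k<q$ are silent.*
3. *Either $\tau_0=0$, or both $P_0=P_{\max}$ and $EE^*_{\rm PWPCN}=q$.*

*Proof:* See Appendix B. ∎

In the PWPCN, a positive EE requires $\tau_0>0$. Conditions 3 and 2 then give the full-power rule [3, Lemma 1] and the scheduling rule [3, Lemma 3], respectively. Choosing the largest $\tau_0$ in (9) fills the whole block, which is [3, Lemma 2].

## IV. Numerical Example

Let $K=4$, $h_k=0.1$ for all $k$, $\eta=\xi=1$, and $P_c/P_{\max}=0.1$, so that $C=0.7$. Suppose that only user 4 has initial energy and that $(e_1,e_2,e_3)=(20,16,2)$ in some fixed unit. Since $G(4)=0.1(16+12)-2.8=0$, we have $EE^*_{\rm PWPCN}=4$ and $S^*=\{1,2\}$.

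If $e_4=3$, the harvesting schedule of $\{1,2\}$ is optimal, and the battery of user 4 stays untouched. If $e_4=5$, user 4 transmits alone. Users 1 and 2 are far more efficient than user 4, but their surplus $0.1(15+11)=2.6$ per unit of $H$ does not cover the WET cost $5C=3.5$.

## V. Conclusions

We have derived the EE decomposition of [3], the closed-form solutions of both simplified networks, and the set of all optimal allocations from one chain of inequalities. The argument relies on the freedom to make slots short. A minimum throughput requirement removes this freedom, and that separate problem [3, Section IV] is not treated here.

## Appendix A: Proof of Theorem 1

We treat the three problems at once. Let $A$ be the set of users allowed to transmit, i.e., $\{1,\dots,K\}$, $\Phi_{\mathcal P}$, or $\Phi_{\mathcal I}$. Let $q$ be the largest of the finitely many numbers

$$e_k\ \ (k\in A\cap\Phi_{\mathcal I})\qquad\text{and}\qquad F(S)\ \ (S\subseteq A\cap\Phi_{\mathcal P}).$$

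This is the optimal value claimed in (11) and (12), and $q\ge F(\emptyset)=0$. It is attained by a schedule (8) or (9), or by the all-zero allocation if $q=0$. It remains to show that no feasible allocation has a larger EE.

Put $S=\{k\in A:e_k>q\}$. By the choice of $q$, the set $S$ contains no user of $\Phi_{\mathcal I}$. Consequently, C2 reads $E_k\le Hh_k$ for $k\in S$. In addition, $F(S)\le q$, that is,

$$\sum_{k\in S}h_k(e_k-q)\le qC. \tag{14}$$

Every feasible allocation therefore satisfies

$$B_{\rm tot}-q\sum_{k\in A}E_k\ \overset{a}{\le}\ \sum_{k\in A}(e_k-q)E_k\ \overset{b}{\le}\ H\sum_{k\in S}h_k(e_k-q)\ \overset{c}{\le}\ qCH\ \overset{d}{\le}\ qE_{\rm WET}. \tag{15}$$

Here, $a$ is (6), $b$ drops the non-positive terms with $k\notin S$ and applies C2, $c$ is (14), and $d$ is (4). Hence $B_{\rm tot}\le qE_{\rm tot}$, which proves (11) and (12). The last two assertions follow because both simplified networks are restrictions of problem (7) with the same objective. ∎

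## Appendix B: Proof of Corollary 2

An allocation with $E_{\rm tot}>0$ is optimal if and only if all four inequalities in (15) are equalities. By (6), equality in $a$ is condition 1. Inequality $b$ holds term by term, and $E_k=0$ is equivalent to $\tau_k=0$. Thus, equality in $b$ is condition 2.

If $\tau_0=0$, then $c$ and $d$ are equalities between zeros. Suppose that $\tau_0>0$, so that the problem is not the IELCN and $A\supseteq\Phi_{\mathcal P}$. By (4), equality in $d$ means $P_0=P_{\max}$. In that case $H>0$, and equality in $c$ means $G(q)=0$. By Corollary 1, this is equivalent to $EE^*_{\rm PWPCN}=q$. Hence, equality in both $c$ and $d$ is condition 3. ∎

## References

[1] H. Ju and R. Zhang, "Throughput maximization in wireless powered communication networks," *IEEE Trans. Wireless Commun.*, vol. 13, no. 1, pp. 418–428, 2014.

[2] M. A. Abd-Elmagid, T. ElBatt, and K. G. Seddik, "Optimization of energy-constrained wireless powered communication networks with heterogeneous nodes," arXiv:1603.01115, 2016.

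[3] Q. Wu, M. Tao, D. W. K. Ng, W. Chen, and R. Schober, "Energy-efficient resource allocation for wireless powered communication networks," *IEEE Trans. Wireless Commun.*, vol. 15, no. 3, pp. 2312–2327, 2016. Numbering follows arXiv:1511.05539.

[4] Q. Wu, M. Tao, D. W. K. Ng, W. Chen, and R. Schober, "Energy-efficient transmission for wireless powered multiuser communication networks," in *Proc. IEEE ICC*, 2015, pp. 154–159.

[5] T. A. Zewde and M. C. Gursoy, "NOMA-based energy-efficient wireless powered communications," arXiv:1806.06286, 2018.

[6] Q. Wu, M. Tao, and W. Chen, "Joint Tx/Rx energy-efficient scheduling in multi-radio networks: A divide-and-conquer approach," arXiv:1502.00052, 2015.

[7] W. Dinkelbach, "On nonlinear fractional programming," *Management Science*, vol. 13, no. 7, pp. 492–498, 1967.

[8] K. Talluri and G. van Ryzin, "Revenue management under a general discrete choice model of consumer behavior," *Management Science*, vol. 50, no. 1, pp. 15–33, 2004.

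[9] P. Rusmevichientong and H. Topaloglu, "Robust assortment optimization in revenue management under the multinomial logit choice model," *Operations Research*, vol. 60, no. 4, pp. 865–882, 2012.
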